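\documentclass{llncs}

\usepackage{enumerate,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IDEMP}{\mathcal{IDEMP}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{An Elementary Proof of Salo's Characterization of Products of
Idempotent Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Products of Idempotent Cellular Automata}
\institute{}

\maketitle

\begin{abstract}
In this article, we give a short proof of Salo's characterization of the
cellular automata on a full shift that are products of idempotent ones. All
factors but the last are explicit rules replacing one word by another, and the
last is obtained by compactness. The Marker Lemma, Boyle's Extension Lemma and
the entropy theory of mixing subshifts are not needed, and the only result used
without proof is the Curtis--Hedlund--Lyndon theorem. We close with an example
and a remark on decidability.
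\end{abstract}

\section{Introduction}

Two classical theorems of semigroup theory say that a little free space is
enough to build a map out of idempotents. Howie \cite{Ho66} showed that every
non-surjective self-map of a finite set is a product of idempotents, and Erdos
\cite{Er67} showed the same for singular matrices over a field. Salo
\cite{Sa12} found the counterpart for cellular automata (CA) on a full shift.
Here free space is needed both in the whole shift and among the points of each
least period: a CA is a product of idempotent CA exactly when it is the
identity on each of these sets that it maps onto itself.

The proof in \cite{Sa12}, the only one we know of, writes a non-surjective CA
as $F \circ P \circ A \circ E$. The map $E$ makes room, $A$ encodes the
aperiodic parts of a point, $P$ rewrites the periodic parts, and $F$ decodes.
That proof uses both directions of the Garden of Eden Theorem, the Marker Lemma
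and an entropy comparison for mixing subshifts of finite type (see
\cite{LiMa95}), and Boyle's Extension Lemma \cite{Bo83}, which extends
idempotents from subshifts to the full shift. Intermediate points are divided
into regions of three types, one of which stores the periodic patterns, and
both $P$ and $F$ have to recognize these regions locally.

In this article, we keep Salo's four stages but construct them differently.
The main observation is that the periodic parts need not be delimited, stored
or recognized. We overwrite aperiodic words, one word at a time, by code words
of one fixed length. What is left between the code words is then determined by
the cells next to them. A periodic orbit can therefore be moved by a plain rule
$\alpha^L \alpha \alpha^L \mapsto \alpha^L \beta \alpha^L$, which makes no
reference to the code and never touches those cells. Each of these rules is
idempotent on the whole shift, so no extension lemma is required. No decoding
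algorithm is required for $F$ either, because injectivity and compactness
provide it.

Besides the outline, we take from \cite{Sa12} the ideas of making room with
Moore's theorem, of tagging code words with a forbidden word, and of treating
the least periods in increasing order with a spare orbit. The resulting finite
statement, Lemma~\ref{lemma:Finite}, is an equivariant form of Howie's theorem
(compare \cite{Bu95,CaRu}). Our greedy placement of code words follows the
idea of the usual proof of Krieger's Marker Lemma \cite[Lemma~10.1.8]{LiMa95}.
Extending a map by means of a retraction is a standard device, see
\cite{Me23,PoSa24}. The lemmas of Section~\ref{sec:Definitions} are classical,
and we prove them so that the whole argument is on the page.

\section{Definitions and Classical Lemmas}
\label{sec:Definitions}

Let $S$ be a finite alphabet of size $s$, and let $X = S^\Z$ be the full shift
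with shift map $\sigma$. The case $s = 1$ is trivial, so we assume that $S$
contains two different symbols $0$ and $1$. A \emph{subshift} is a closed
subset of $X$ invariant under $\sigma^{\pm 1}$, and a \emph{CA} is a continuous
shift-commuting map $X \to X$. The Curtis--Hedlund--Lyndon theorem
\cite[Theorem~6.2.9]{LiMa95} states that a map $H$ from a subshift to $X$ is
continuous and shift-commuting if and only if $H(x)_i = h(x_{[i-r,i+r]})$ for
some \emph{radius} $r$ and some local rule $h$. Completing $h$ arbitrarily
extends such a map to a CA.

\begin{definition}
A CA $G$ is \emph{idempotent} if $G \circ G = G$, that is, if it fixes every
point of its image. The set of finite products of idempotent CA is $\IDEMP^*$.
\end{definition}

\begin{definition}
A finite or infinite word $t$ has \emph{period} $n \geq 1$ if $t_i = t_{i+n}$
wherever both sides are defined. We write $Q_n$ for the set of points of $X$
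whose least period is $n$, and $O(p)$ for the shift orbit of a point $p$.
\end{definition}

A shift-commuting map sends points with period $n$ to points with period $n$,
so it never increases the least period.

\begin{definition}
Words of a common length are \emph{mutually unbordered} if no nonempty proper
suffix of any of them is a prefix of any of them, itself included. A single
word with this property is \emph{unbordered}.
\end{definition}

Two occurrences of such words that start at different cells are disjoint.

\begin{lemma}
\label{lemma:Words}
\begin{enumerate}[(a)]
\item For fixed $k, m \geq 1$, the words $0^k 1 b 1$, where $b \in S^m$ avoids
$0^k$, are mutually unbordered.
\item Every point of $Q_n$ contains an unbordered word of length $n$.
\item For every nonempty word $v$ there are $C$ and $1 \leq \lambda < s$ such
that, for all $n$, at most $C\lambda^n$ words of length $n$ avoid $v$.
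\end{enumerate}
\end{lemma}

Part (a) is the construction of Gilbert and Levenshtein (see \cite{Bl13}), and
(b) is a basic property of Lyndon words.

\begin{proof}
(a) A prefix of length at most $k$ ends in $0$, while every nonempty suffix
ends in $1$. A longer prefix contains $0^k$, and no proper suffix does.

(b) The $n$ rotations of the repeated block are distinct. Let $\alpha$ be the
lexicographically least. If $\alpha = ab = ca$ with $a, b, c$ nonempty, then
$ab < ac$, so $b < c$, and so $ba < ca = \alpha$, a contradiction.

(c) Cut the word into blocks of length $\ell = |v|$ and a shorter remainder.
No block equals $v$, so $C = s^\ell$ and $\lambda = (s^\ell - 1)^{1/\ell}$
work. \qed
\end{proof}

\begin{lemma}[Moore \cite{Mo62}]
\label{lemma:Moore}
Let $G$ be a CA, and let $v$ be a word occurring in no point of $G(X)$. There
are words $u \neq u'$ of equal length such that replacing an occurrence of $u$
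by $u'$ never changes the $G$-image of a point.
\end{lemma}

\begin{proof}
Let $r$ be a radius of $G$. To a word of length $n > 2r$ assign its first $2r$
letters, its last $2r$ letters, and its image of length $n - 2r$ under the
local rule. This image avoids $v$, so at most $s^{4r} C \lambda^{n-2r}$ triples
arise, which is less than $s^n$ for large $n$. Take two words with the same
triple. \qed
\end{proof}

\begin{definition}
Given $N \geq 2$, an \emph{aperiodic word} is a word of length $2N$ with no
period less than $N$. A finite or infinite word is \emph{locally periodic} if
it contains no aperiodic word.
\end{definition}

The next lemma is a weak form of the theorem of Fine and Wilf \cite{FiWi65}.

\begin{lemma}
\label{lemma:Rigid}
Two locally periodic words that are indexed by the same interval and agree on
$2N$ consecutive cells are equal. A point is locally periodic if and only if it
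has a period less than $N$.
\end{lemma}

\begin{proof}
Suppose that the words $x, x'$ agree on the $2N$ cells to the left of a cell
$j$. Let $a, b < N$ be periods of $x_{(j-2N,j]}$ and $x'_{(j-2N,j]}$
respectively. The common part on $(j-2N,j)$ has both periods, so
\[ x_j = x_{j-a} = x_{j-a-b} = x_{j-b} = x'_j . \]
Thus agreement spreads to the right, and symmetrically to the left. In
particular, a locally periodic point $x$ equals the point obtained by
continuing $x_{[0,2N)}$ with a period less than $N$. The converse is clear.
\qed
\end{proof}

\section{Products of Idempotent Cellular Automata on the Full Shift}

\begin{theorem}[Salo \cite{Sa12}]
\label{theorem:Main}
A CA $G$ belongs to $\IDEMP^*$ if and only if
\begin{equation}
\label{eq:Condition}
\big(\forall n: G(Q_n) = Q_n \implies G|_{Q_n} = \id\big)
\ \wedge\ \big(G(X) = X \implies G = \id\big).
\end{equation}
\end{theorem}

We begin with necessity, for which the argument is that of \cite{Sa12}.

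\begin{lemma}
Every product $G = G_m \circ \cdots \circ G_1$ of idempotent CA satisfies
\eqref{eq:Condition}.
\end{lemma}

\begin{proof}
Suppose that $G(Q_n) = Q_n$. Least periods never increase and $Q_n$ is finite,
so $G_1$ permutes $Q_n$. Being idempotent, it fixes $Q_n$ pointwise. The same
now follows for $G_2, \ldots, G_m$ in turn. If $G$ is surjective, then so is
$G_m$, whence $G_m = \id$, and the same follows for $G_{m-1}, \ldots, G_1$ in
turn. \qed
\end{proof}

For sufficiency, let $G$ satisfy \eqref{eq:Condition}. The identity is
idempotent, so we may suppose that $G$ is not surjective. We will find a
subshift $Y \supset G(X)$, a finite set $Z \subset Y$ of periodic points, and a
factorization $G = F \circ P \circ A \circ E$ in which
\begin{itemize}
\item $E$ retracts $X$ onto $Y$ without changing $G$-images;
\item $A$ fixes $Z$ and moves the rest of $Y$ injectively out of $Y$;
\item $P$ acts as $G$ on $Z$, and keeps the other points of $A(Y)$ distinct and
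outside $Y$;
\item $F$ is a retraction onto $Y$ that sends those points to their
destinations.
\end{itemize}
Here $E$ and $F$ are idempotent, and $A$ and $P$ are products of idempotents.

\subsection{Removing a Word: $E$}

\begin{lemma}
\label{lemma:E}
There are a word $w$ and an idempotent CA $E$ such that the subshift $Y$ of
points avoiding $w$ satisfies
\begin{enumerate}[(a)]
\item $E(X) = Y \supset G(X)$ and $G \circ E = G$;
\item if $G(Q_n \cap Y) = Q_n \cap Y$, then $G$ fixes $Q_n \cap Y$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G(X)$ is a proper subshift, some word $v$ occurs in none of its points.
Take $u, u'$ from Lemma~\ref{lemma:Moore}, let $j = |vu| + 1$, and put
\[ w = 0^j 1 v u 1, \qquad w' = 0^j 1 v u' 1 . \]
These words are mutually unbordered. Let $E$ replace every occurrence of $w$
by $w'$. An occurrence of $w$ in $E(x)$ could not meet a written $w'$, so it
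would be an unreplaced occurrence in $x$. Hence $E(X) \subset Y$. Since $E$
fixes $Y$ pointwise, it is idempotent with image $Y$. We have $G(X) \subset Y$
because $w$ contains $v$. Also $G \circ E = G$ by the choice of $u, u'$, since
each output cell of $G$ sees only finitely many replacements.

If $n < |w|$, then no point of period $n$ contains the unbordered word $w$, so
$Q_n \cap Y = Q_n$ and (b) is part of \eqref{eq:Condition}. If $n \geq |w|$,
consider the point that repeats $w' 1^{n - |w|}$. In it, $0^j$ occurs only at
the start of each block, so the point has least period $n$ and avoids $w$. It
contains $v$, so it is not in $G(X)$, and (b) holds vacuously. \qed
\end{proof}

\subsection{Overwriting the Aperiodic Words: $A$}

For $k > 3|w|$, consider the words
\[ 0^k\, 1\, www\, 1 b_1\, 1 b_2 \cdots 1 b_k\, 1,
\qquad b_1, \ldots, b_k \in S^{k-1} . \]
They are mutually unbordered, they have length $N = k^2 + k + 3|w| + 2$, and
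there are $s^{k^2 - k} = s^{N - o(N)}$ of them. By Lemma~\ref{lemma:Words}(c),
we can fix $k$ so large that there is an injection $\rho$ from the words of
length $N$ avoiding $w$ into this family. We use this $N$ from now on, and let
\[ Z = \{ y \in Y \mid y \text{ has a period less than } N \} . \]

The values of $\rho$ are called \emph{records}. We need only three facts about
them: they have length $N$, they never overlap, and they contain $www$. By the
records of a point we mean their occurrences, positions included. A \emph{gap}
of a point is a maximal interval, finite or infinite, that meets none of its
records.

\begin{lemma}
\label{lemma:A}
There is $A \in \IDEMP^*$ that is injective on $Y$, fixes $Z$ pointwise, and
sends every point of $Y \setminus Z$ to a point that has a record and is
locally periodic on each gap.
\end{lemma}

\begin{proof}
Let $D$ be the map that replaces every record $\rho(b)$ by $b$. It fixes $Y$
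pointwise. For each aperiodic word $t$ avoiding $w$, write $t = bb'$ with
$|b| = |b'| = N$, and let $A_t$ be the CA with the rule
\begin{quote}
in every occurrence of $t$ that meets no record, replace the first half $b$ by
$\rho(b)$.
\end{quote}
Occurrences of $t$ start at least $N$ cells apart, so the replaced halves are
disjoint. As records cannot overlap, the records of $A_t(x)$ are exactly those
of $x$ together with those just written. This has two consequences. First,
$D \circ A_t = D$. Second, a word lying in a gap of $A_t(x)$ already lay at the
same place in a gap of $x$, and was not touched. So $t$ occurs in no gap of
$A_t(x)$, and $A_t$ is idempotent.

Let $A$ be the product of all the $A_t$, in any order. It fixes the points of
$Z$, which contain no aperiodic words. For $y \in Y$ we have
$D(A(y)) = D(y) = y$. Hence $A$ is injective on $Y$, and $A(y)$ agrees with $y$
on its gaps, which therefore avoid $w$. Each $A_t$ clears $t$ from the gaps and
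no later factor brings it back, so $A(y)$ is locally periodic on each gap. If
$A(y)$ has no record, then $y = A(y)$ is locally periodic, and $y \in Z$ by
Lemma~\ref{lemma:Rigid}. \qed
\end{proof}

\subsection{Moving the Short Periodic Orbits: $P$}

Write $Z_n = Z \cap Q_n$. If $p \in Z_n$, and $q \in Z \setminus O(p)$ has
period $n$ (not necessarily least), the \emph{move} $[p \to q]$ is the map
$Z \to Z$ that sends each $\sigma^i(p)$ to $\sigma^i(q)$ and fixes all other
points. Its image is $Z \setminus O(p)$. We first factor $G|_Z$ into moves, and
then realize each move by a CA.

\begin{lemma}
\label{lemma:Finite}
Let $g : Z \to Z$ commute with the shift, and suppose that $g$ fixes $Z_n$
pointwise whenever $g(Z_n) = Z_n$. Then $g$ is a possibly empty product of
moves.
\end{lemma}

\begin{proof}
We first show that one spare orbit gives complete freedom.

\smallskip\noindent
\emph{Claim. If $f : Z \to Z$ commutes with the shift and fixes all points
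outside $Z_n$ as well as a point $a \in Z_n$, then $f$ agrees on
$Z \setminus O(a)$ with a product of moves.}

\smallskip\noindent
We use induction on the number of points not fixed by $f$. If there are none,
take the empty product. Otherwise let $q = f(p) \neq p$, so that
$p \in Z_n \setminus O(a)$.
\begin{enumerate}
\item Suppose that $f(q) = q$. Then $f = f' \circ [p \to q]$, where $f'$ is $f$
changed to the identity on $O(p)$. Apply the induction hypothesis to $f'$, with
$p$ in the role of $a$.
\item Suppose that $f(q) \neq q$, so that $q \in Z_n \setminus O(a)$. Let $f'$
be the shift-commuting map with $f'(a) = f(q)$ and $f'(q) = q$ that equals $f$
on the other orbits. Then $f = f' \circ [q \to a]$ on $Z \setminus O(a)$, and
$f'$ fixes at least as many points as $f$. Moreover, $f'$ sends the point
$[q \to a](p) \neq q$ to its fixed point $q$. So case~1 applies to $f'$, with
$q$ in the role of $a$.
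\end{enumerate}

This proves the claim. Let $g_n$ equal $g$ on $Z_n$ and the identity elsewhere.
Least periods never increase, so $g = g_{N-1} \circ \cdots \circ g_1$, and it
suffices to factor each $g_n \neq \id$. Such a $g_n$ is not bijective, since
otherwise $g(Z_n) = Z_n$. The map it induces on the finite set of orbits is
then not surjective, hence not injective. So $g_n(a) = g_n(b)$ for points
$a, b$ in different orbits. They cannot both be fixed by $g_n$, so we may take
$a \in Z_n$. Then $b$ has period $n$, because either $b \in Z_n$ or
$b = g_n(a)$. Thus $g_n = f \circ [a \to b]$, where $f$ is $g_n$ changed to the
identity on $O(a)$, and the claim finishes the proof. \qed
\end{proof}

Say that a CA $M$ \emph{respects records} if, for every $x \in X$, the points
$x$ and $M(x)$ have the same records and agree on all cells within distance
$2N$ of them. This property passes to products.

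\begin{lemma}
\label{lemma:Lift}
Every move $[p \to q]$ is the restriction to $Z$ of an idempotent CA that
respects records.
\end{lemma}

\begin{proof}
Let $p \in Z_n$. After shifting $p$ and $q$ together, we may assume by
Lemma~\ref{lemma:Words}(b) that $\alpha = p_{[0,n)}$ is unbordered. This word
does not occur in $q$, since $q$ has period $n$ and is not a shift of $p$. Put
$\beta = q_{[0,n)}$ and $L = 3N$, and let $M$ be the CA with the rule
\begin{quote}
in every occurrence of $\alpha^L \alpha \alpha^L$, replace the middle $\alpha$
by $\beta$.
\end{quote}
The occurrences of $\alpha$ in a point $x$ are disjoint, and they fall into
maximal \emph{runs} of adjacent copies. The replaced copies of a run, if there
are any, form a single interval. In $M(x)$, this interval carries a subword of
$q$ and has $L$ untouched copies of $\alpha$ next to each finite end.

An occurrence of $\alpha$ in $M(x)$ cannot lie inside such an interval. Nor can
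it cross an end of one, as it would overlap the neighboring copy. So it is an
untouched occurrence from $x$. Hence $M(x)$ avoids $\alpha^{2L+1}$, and $M$ is
idempotent.

Clearly $M(p) = q$. By Lemma~\ref{lemma:Rigid}, a point of $Z$ containing
$\alpha^{2L+1}$ is a shift of $p$. Therefore $M|_Z = [p \to q]$.

Finally, let $i$ be a replaced cell. The interval $J = [i - 3N, i + 3N]$ lies
within one run, so each of $x_J$ and $M(x)_J$ is a concatenation of at most
three subwords of $p$ and $q$. Since $p$ and $q$ avoid $w$, every occurrence of
$w$ in such a word crosses one of its at most two junctions, and so $www$ does
not occur. Thus no record of $x$ or of $M(x)$ lies in $J$, and so none comes
within distance $2N$ of $i$. It follows that $M$ respects records. \qed
\end{proof}

By Lemma~\ref{lemma:E}, $G$ maps $Z$ into $Z$, and $G|_Z$ satisfies the
hypothesis of Lemma~\ref{lemma:Finite}. The last two lemmas therefore give
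$P \in \IDEMP^*$ that respects records and agrees with $G$ on $Z$.

\subsection{Returning to $Y$: $F$}

Put $\Phi = P \circ A$. We know that $\Phi$ agrees with $G$ on $Z$.

\begin{lemma}
\label{lemma:Injective}
$\Phi$ maps $Y \setminus Z$ injectively into $X \setminus Y$.
\end{lemma}

\begin{proof}
If $y \in Y \setminus Z$, then $A(y)$ has a record, hence so does $\Phi(y)$,
and $\Phi(y) \notin Y$. Suppose that $\Phi(y) = \Phi(y')$ with
$y' \in Y \setminus Z$. Since $P$ respects records, $A(y)$ and $A(y')$ have the
same records and agree within distance $2N$ of them. Every gap is adjacent to a
record, so the two points agree either on the whole gap or on $2N$ consecutive
cells of it. Both are locally periodic there, so they agree on the whole gap by
Lemma~\ref{lemma:Rigid}. Hence $A(y) = A(y')$, and $y = y'$. \qed
\end{proof}

Define a map $H$ from the subshift $Y \cup \Phi(Y)$ to $Y$ by
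\[ H(y) = y \quad \text{and} \quad H(\Phi(y)) = G(y) \qquad (y \in Y) . \]
For $y \in Z$, the second equation is an instance of the first, since
$\Phi(y) = G(y) \in Y$. For the other $y$, it prescribes values at distinct
points outside $Y$, by Lemma~\ref{lemma:Injective}. So $H$ is well defined, and
it commutes with the shift. It is continuous, because for every closed
$K \subset Y$ the set
\[ H^{-1}(K) = K \cup \Phi(Y \cap G^{-1}(K)) \]
is compact. Extend $H$ to a CA by completing its local rule, and put
$F = E \circ H$. Then $F$ maps $X$ into $Y$ and fixes $Y$ pointwise, so it is
idempotent. For $x \in X$ and $y = E(x)$ we have
$F(\Phi(y)) = E(G(y)) = G(y) = G(x)$. Hence
\[ G = F \circ P \circ A \circ E \in \IDEMP^*, \]
and Theorem~\ref{theorem:Main} is proved. \qed

\section{An Example and a Remark on Decidability}

\subsection{An Example}

The automata of Lemma~\ref{lemma:Lift} do destroy information, which is why
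$A$ is applied first. The move from the all-$0$ point to the all-$1$ point is
realized by the rule $0^L 0 0^L \mapsto 0^L 1 0^L$. This rule identifies
\[ {}^\infty 1\, 0^L 0 0^L\, 1^\infty \quad \text{and} \quad
{}^\infty 1\, 0^L 1 0^L\, 1^\infty , \]
which $G$ may well distinguish. These two points are not periodic and have no
records, so by Lemma~\ref{lemma:A} neither belongs to $A(Y)$.

\subsection{Decidability}

Salo \cite{Sa12} deduced from Theorem~\ref{theorem:Main} that membership in
$\IDEMP^*$ is decidable, by combining two semi-algorithms. Periodic points like
those in the proof of Lemma~\ref{lemma:E} give a direct test. Surjectivity is
decidable \cite{AmPa72}, and a surjective CA only has to be compared with the
identity. For a non-surjective $G$, find a word $v$ missing from its image. If
$n > 2|v| + 2$, the point that repeats $0^{|v|+1} 1 v 1^{n - 2|v| - 2}$ lies in
$Q_n \setminus G(X)$. So it is enough to check \eqref{eq:Condition} for
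$n \leq 2|v| + 2$.

\begin{thebibliography}{99}

\bibitem{AmPa72}
Amoroso, S., Patt, Y.N.: Decision procedures for surjectivity and injectivity
of parallel maps for tessellation structures. J. Comput. System Sci. 6,
448--464 (1972)

\bibitem{Bl13}
Blackburn, S.R.: Non-overlapping codes. arXiv:1303.1026 (2013)

\bibitem{Bo83}
Boyle, M.: Lower entropy factors of sofic systems. Ergodic Theory Dynam.
Systems 3, 541--557 (1983)

\bibitem{Bu95}
Bulman-Fleming, S.: Regularity and products of idempotents in endomorphism
monoids of projective acts. Mathematika 42, 354--367 (1995)

\bibitem{CaRu}
Castillo-Ramirez, A., Ruiz-Medina, R.H.: The relative rank of the endomorphism
monoid of a finite $G$-set. arXiv:2203.12158 (2022)

\bibitem{Er67}
Erdos, J.A.: On products of idempotent matrices. Glasgow Math. J. 8, 118--122
(1967)

\bibitem{FiWi65}
Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer.
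Math. Soc. 16, 109--114 (1965)

\bibitem{Ho66}
Howie, J.M.: The subsemigroup generated by the idempotents of a full
transformation semigroup. J. London Math. Soc. 41, 707--716 (1966)

\bibitem{LiMa95}
Lind, D., Marcus, B.: An Introduction to Symbolic Dynamics and Coding.
Cambridge University Press (1995)

\bibitem{Me23}
Meyerovitch, T.: An embedding theorem for multidimensional subshifts.
arXiv:2312.05650 (2023)

\bibitem{Mo62}
Moore, E.F.: Machine models of self-reproduction. Proc. Sympos. Appl. Math. 14,
17--33 (1962)

\bibitem{PoSa24}
Poirier, L., Salo, V.: Contractible subshifts. arXiv:2401.16774 (2024)

\bibitem{Sa12}
Salo, V.: A characterization of cellular automata generated by idempotents on
the full shift. In: Computer Science -- Theory and Applications (CSR 2012).
LNCS, vol. 7353. Springer (2012). arXiv:1206.0585

\end{thebibliography}

\end{document}
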